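\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\tX}{\tilde X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stable noise in high dimensions]{The heat equation with stable noise at and above the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\partial_tY=\Delta Y+Y^\gamma\dot L$, with $\dot L$ a one-sided white stable noise of index $\alpha\in(1,2)$, in the dimensions $d\ge 2/(\alpha-1)$ which lie outside the existence theory. We prove that there is no non-zero solution, as Hughes conjectured, and we determine what takes its place. For every $\gamma\in(0,1)$, the lattice approximations with a renormalized noise strength converge to super-Brownian motion with $\alpha$-stable branching. Weaker noise gives the heat equation and stronger noise gives immediate extinction.

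We also prove Kolmogorov and Yaglom limit theorems for the lattice equation, with a logarithmic correction in the critical dimension. The proofs use neither duality nor convexity. They rest on a regeneration of the solution at its large jumps.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the stochastic partial differential equation
\begin{equation}\label{spde}
\partial_tY(t,x)=\Delta Y(t,x)+Y(t,x)^\gamma\dot L(t,x),\qquad t>0,\ x\in\R^d,
\end{equation}
for non-negative $Y$. Here $\dot L$ is a space-time white $\alpha$-stable noise without negative jumps, $\alpha\in(1,2)$, and we set $\beta:=\alpha-1$. Solutions have been constructed when $d<2/\beta$. We ask what the equation describes in the remaining dimensions.

For $\gamma=1/\alpha$ the answer is classical: it describes a superprocess, whose states are singular measures when $d\ge2/\beta$. For other $\gamma$ there is no branching property, and $Y^\gamma$ has no meaning for a singular measure. Our main results, Theorems~\ref{t_inv} and~\ref{t_cont}, show that the answer is nevertheless the same for all $\gamma\in(0,1)$. The exponent affects only the normalization under which the superprocess appears.

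Section~\ref{ss_prel} gives the background and a non-existence theorem. Section~\ref{ss_lat} introduces the lattice equation, and Section~\ref{ss_main} states and discusses the limit theorems.

\subsection{Preliminaries}\label{ss_prel}
The noise is normalized by $\log\E e^{-\theta L((0,t]\times A)}=t|A|\theta^\alpha$. Let $\cM_f$ be the space of finite measures on $\R^d$ with the weak topology. As in \cite[Definition~1.1]{H}, a weak solution of \eqref{spde} is a predictable field $Y\ge0$ with $\int_0^t\int Y^{\alpha\gamma}<\infty$ a.s.\ for all $t$, such that $Y(t,x)dx$ has a c\`adl\`ag $\cM_f$-valued version $(Y_t)_{t\ge0}$ which satisfies \eqref{spde} when tested against Schwartz functions.

\emph{Stable super-Brownian motion with branching constant $B$} is the $\cM_f$-valued Markov process $Z$ with
\[
\E_\mu e^{-\langle Z_t,\varphi\rangle}=e^{-\langle\mu,u_t\rangle},\qquad\partial_tu=\Delta u-Bu^\alpha,\quad u_0=\varphi\ge0.
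\]
When $B=1$ we write $V_t\varphi=u_t$.

Mytnik \cite{M} constructed weak solutions for $d<2/\beta$ and $\alpha\gamma<1+2/d$, and identified the case $\gamma=1/\alpha$ with the density of $Z$. Hughes \cite{H} proved a density formula, moment bounds and, for a range of $\gamma$, the compact support property. The condition $d<2/\beta$ is necessary for $Z$ to have a density \cite[Theorem~8.3.1]{Daw}. For $\gamma=1$, the degeneracy of the equation at large $\alpha$ is studied in \cite{BL}. It is suggested in \cite[Section~1.3]{H} that the condition is necessary for \eqref{spde} in general. This is the case.

\begin{theorem}\label{t_non}
Let $d\ge2/\beta$ and $\gamma>0$. There is no weak solution of \eqref{spde} with initial state $Y_0\in\cM_f\setminus\{0\}$.
\end{theorem}

From now on $d\ge2/\beta$. We call $d=2/\beta$ the \emph{critical} case and $d>2/\beta$ the \emph{supercritical} case.

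\subsection{The lattice equation}\label{ss_lat}
Let $L(x)$, $x\in\Z^d$, be independent L\'evy processes with $\E e^{-\theta L_t(x)}=e^{t\theta^\alpha}$. On the lattice, $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. For $\lambda>0$ consider
\begin{equation}\label{lat}
dX_t(x)=\Delta X_t(x)\,dt+\lambda^{1/\alpha}\sigma(X_{t-}(x))\,dL_t(x),\qquad x\in\Z^d.
\end{equation}
A solution is a c\`adl\`ag adapted process in $\ell^1_+=\ell^1_+(\Z^d)$ which satisfies \eqref{lat} at every site. We assume throughout that $\sigma$ is continuous and non-decreasing, that $\sigma(0)=0$, and that for some $\gamma\in(0,1)$ and $c,C>0$,
\begin{equation}\label{hyp}
\sigma(u)\ge cu^\gamma\ \text{ for }u\le1,\qquad\sigma(u)\le Cu^\gamma\ \text{ for }u\ge1.
\end{equation}

\begin{definition}
A \emph{monotone family} for \eqref{lat} is a family $(\bP_\xi)_{\xi\in\ell^1_+}$ of laws of solutions with $X_0=\xi$ which is strong Markov and translation covariant, and such that $\cP_tF(\xi):=\E_\xi F(X_t)$ is non-decreasing in $\xi$ for every bounded, measurable, non-decreasing $F$.
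\end{definition}

Monotone families always exist. If $\sigma$ is locally H\"older continuous of order $1-1/\alpha$, then \eqref{lat} has pathwise uniqueness, so every solution belongs to the unique monotone family. Both facts are proved in the appendix. For rougher $\sigma$ we do not prove uniqueness, and our results hold for each monotone family. (The corresponding uniqueness problem for Brownian noise is discussed in \cite{HO}.)

For real $N\ge3$ put
\[
\lambda_N=1\ \text{ in the supercritical case},\qquad\lambda_N=1/\log N\ \text{ in the critical case}.
\]
Fix a monotone family for each value of $\lambda$. When $\sigma(u)=u^\gamma$, multiplying $X$ by a constant changes $\lambda$, and we take all the families to be multiples of the one with $\lambda=1$.

\subsection{The renormalized limit}\label{ss_main}

\begin{theorem}\label{t_inv}
Let $X$ solve \eqref{lat} with $\lambda=\lambda_N$. There are constants $b_N$, with
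\[0<\liminf_N b_N\le\limsup_N b_N<\infty\]
and convergent in the supercritical case, for which the following holds. Set
\[
M_N=(b_N\lambda_NN)^{1/\beta},\qquad\cX^N_t=\frac1{M_N}\sum_xX_{Nt}(x)\,\delta_{x/\sqrt N}.
\]
If the deterministic initial states satisfy $\cX^N_0\to\mu$ in $\cM_f$, then $\cX^N$ converges in law in $\D([0,\infty),\cM_f)$ to stable super-Brownian motion with branching constant $1$ started from $\mu$.
\end{theorem}

The finite difference approximation of \eqref{spde} with mesh $N^{-1/2}$ and noise strength $\chi_N>0$ is
\begin{equation}\label{scheme}
dY^N_t(x)=N\Delta Y^N_t(x)\,dt+\chi_NN^{d/2}\,Y^N_{t-}(x)^\gamma\,L\big(dt,N^{-1/2}(x+[0,1)^d)\big),\qquad x\in\Z^d.
\end{equation}
It is a rescaling of \eqref{lat} with $\sigma(u)=u^\gamma$, and we use the rescaled monotone family. Let
\[
\cY^N_t=N^{-d/2}\sum_xY^N_t(x)\delta_{x/\sqrt N},\qquad\Lambda_N=\frac{N^{d\beta/2-1}}{\lambda_N},\qquad
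B_N=b_N\,\chi_N^{\frac{\beta}{1-\gamma}}\,\Lambda_N^{\frac{\alpha\gamma-1}{\alpha(1-\gamma)}}.
\]

\begin{theorem}\label{t_cont}
Let $\gamma\in(0,1)$. Suppose that $\cY^N_0\to\mu$ in $\cM_f$ and $B_N\to B\in[0,\infty]$.

{\bf(a)} If $0<B<\infty$, then $\cY^N$ converges in law in $\D([0,\infty),\cM_f)$ to stable super-Brownian motion with branching constant $B$.

{\bf(b)} If $B=0$, then for each $t>0$, $\cY^N_t$ converges in probability to the heat flow of $\mu$ at time $t$.

{\bf(c)} If $B=\infty$, then $\cY^N_t\to0$ in probability for each $t>0$.
\end{theorem}

Every sequence $(\chi_N)$ has a subsequence to which the theorem applies, so this list of limits is complete. Since $\Lambda_N\to\infty$, the unrenormalized choice $\chi_N=1$ gives the heat equation if $\gamma<1/\alpha$ and extinction if $\gamma>1/\alpha$. A random limit requires $\chi_N\asymp\Lambda_N^{(1-\alpha\gamma)/(\alpha\beta)}$.

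Our last theorem extends the classical limit theorems for critical branching with infinite variance \cite{Slack} to the interacting system.

\begin{theorem}\label{t_surv}
Let $\sigma(u)=u^\gamma$ with $\gamma\in(0,1)$, and let $\lambda=1$. Put $\mathsf M_t=(b_tt)^{1/\beta}$ in the supercritical case and $\mathsf M_t=\big(b_t\,t\,(\log t)^{\frac{\alpha\gamma-1}{\alpha(1-\gamma)}}\big)^{1/\beta}$ in the critical case. For every non-zero $\xi\in\ell^1_+$ and every bounded Lipschitz $\varphi\ge0$, as $t\to\infty$,
\begin{gather*}
\bP_\xi(X_t\ne0)\sim\beta^{-1/\beta}\,\mathsf M_t^{-1}\sum_x\xi(x),\\
\E_\xi\Big[\exp\Big(-\mathsf M_t^{-1}\sum_xX_t(x)\varphi(x/\sqrt t)\Big)\,\Big|\,X_t\ne0\Big]\to1-\beta^{1/\beta}V_1\varphi(0).
\end{gather*}
\end{theorem}

The constant $b_N$ is defined in \eqref{bN}. In the critical case we do not prove that it converges.

The closest earlier results are the invariance principles of Cox, Durrett and Perkins for the voter model \cite{CDP} and of Cox and Klenke for certain interacting diffusions \cite{CK}. Their limits have finite variance. Chetwynd-Diggle and Etheridge \cite{CE} obtained stable branching from a spatial $\Lambda$-Fleming--Viot process. The logarithmic attenuation $\lambda_N$ is analogous to the one used for the planar equation with Gaussian noise, see \cite{DG}.

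The usual tools for such results are not available for \eqref{lat}. There are no second moments, and a general $\sigma$ has no dual process. The convex comparison method of \cite{CFG} also fails, already at a single site: the generator maps the convex function $(u-1)_+$ to a multiple of $u^{\alpha\gamma}(1-u)^{-\beta}$ on $(0,1)$, which is not convex when $\alpha\gamma<1$. Finally, in the supercritical case there is no small parameter. Most of the mass sits on sites of height of order one, where the interaction has full strength.

Here is an outline of the proof. We must replace $\sum_x\sigma(X_t(x))^\alpha$ by a constant multiple of the total mass. The difficulty is to show that this constant does not depend on the microscopic history of the solution. Suppose that a site makes a jump which is much larger than the mass around it. By monotonicity and conservation of the mean, the new mass then evolves almost as if it were alone, so it has no memory of the earlier configuration. Two solutions with low density produce such jumps at comparable rates per unit mass. This gives a Doeblin condition, and hence a contraction for the set of possible values of the constant (Proposition~\ref{p_key}). Using one large jump to reduce an oscillation is an idea from the regularity theory of jump processes \cite{BaL}, and we separate the large jumps by a version of Meyer's construction \cite{Mey}.

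\medskip\noindent{\bf Organization of the paper.} Section~\ref{s_calc} collects the stochastic calculus and the random walk estimates. Section~\ref{s_apr} proves Theorem~\ref{t_non} and the a priori bounds. The regeneration argument is in Section~\ref{s_reg}, and the limit theorems are deduced in Section~\ref{s_conv}. The appendix constructs monotone families.

\medskip\noindent{\bf Notation.} We write $g=\sigma^\alpha$ and, for $\xi\in\ell^1$, $|\xi|=\sum_x|\xi(x)|$. Unless stated otherwise, positive constants $c,C$ depend only on $d$, $\alpha$ and $\sigma$, and $a\asymp b$ means $cb\le a\le Cb$. For functions of time, $k*f(t)=\int_0^tk(t-s)f(s)ds$.

\section{Stable stochastic calculus on the lattice}\label{s_calc}

\subsection{Martingales}
Let $\nu(dr)=c_\alpha r^{-1-\alpha}dr$ be the L\'evy measure of $L(x)$, and let
\[
\cI\phi(z)=\int_0^\infty\big(\phi(z+r)-\phi(z)-r\phi'(z)\big)\nu(dr),\qquad\text{so that }\ \cI e^{-\theta z}=\theta^\alpha e^{-\theta z}.
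\]
By scaling, a solution of \eqref{lat} makes jumps of size $r$ at the site $y$ with intensity $\lambda g(X_{s-}(y))\,ds\,\nu(dr)$.

Let $s\mapsto\varphi_s\ge0$ be a $C^1$ map into $\ell^\infty$ for which the \emph{clock}
\[T_s=\lambda\int_0^s\sum_y\varphi_r(y)^\alpha g(X_r(y))\,dr\]
is a.s.\ finite. Then
\[
W_s=\langle X_s,\varphi_s\rangle-\int_0^s\langle X_r,\Delta\varphi_r+\partial_r\varphi_r\rangle dr
\]
is a purely discontinuous local martingale whose jump measure has compensator $dT_s\,\nu(dr)$. For finitely supported $\varphi$ this is the product rule. The general case follows by truncation, using the maximal inequality for stable integrals
\begin{equation}\label{max}
\eta^\alpha\,\bP\Big(\sup_{s\le S}|W_s-W_0|>\eta\Big)\le C\,\E T_S,\qquad\eta>0,
\end{equation}
where $S$ is a bounded stopping time; see \cite[Proposition~2.3]{H}. In particular, $W$ is a martingale if its clock has finite mean. By It\^o's formula, $\phi(W_s)-\int_0^s\cI\phi(W_r)dT_r$ is a local martingale for each function $\phi$ used below.

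Let $P_t=e^{t\Delta}$, with kernel $p_t$. Taking $\varphi_s=p_{t-s}(x-\cdot)$, we find that
\begin{equation}\label{Z}
Z_s=P_{t-s}X_s(x)\ \text{ is a local martingale with }\ dT_s=\lambda\sum_yp_{t-s}(x-y)^\alpha g(X_s(y))\,ds.
\end{equation}
It is non-negative, hence a supermartingale. Summing over $x$ shows that $|X_s|$ is a supermartingale too.

Let $0\le\varphi\le1$ vanish on $\{|x|\le R\}$, equal $1$ on $\{|x|\ge2R\}$, and satisfy $|\Delta\varphi|\le CR^{-2}$. Then $\langle X_s,\varphi\rangle$ is bounded by the supermartingale $\langle X_s,P_{t-s}\varphi+CtR^{-2}\rangle$. Hence
\begin{equation}\label{tail}
\eta\,\bP_\xi\Big(\sup_{s\le t}\sum_{|x|\ge2R}X_s(x)>\eta\Big)\le\sum_{|x|\ge R}\xi(x)+CtR^{-2}|\xi|.
\end{equation}
None of these facts uses \eqref{hyp}.

Fix $q\in(1\vee\alpha\gamma,\alpha)$. From now on
\[
\phi(z)=(1+z)^q-1-qz,\qquad\phi_a(z)=a\phi(z/a)\quad(z\ge0,\ a>0).
\]
These functions are convex and increasing, and $\cI\phi(z)=C(1+z)^{q-\alpha}$. Therefore
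\begin{equation}\label{phi}
\phi(z)\asymp z^2\wedge z^q,\qquad0\le\cI\phi_a\le Ca^{-\beta},\qquad z1_{\{z>a\}}\le C\phi_a(z).
\end{equation}

\subsection{Random walk estimates}
We use the standard bounds
\begin{equation}\label{hk}
p_t(x)\le C(1+t)^{-d/2}e^{-c|x|/\sqrt{1+t}},\qquad p_t(x)\ge ct^{-d/2}\ \text{ if }t\ge1,\ |x|^2\le dt.
\end{equation}
Define
\[
k(t)=\lambda\sum_xp_t(x)^\alpha\asymp\lambda(1+t)^{-d\beta/2},\qquad K(s,t)=\int_s^tk(r)dr,\qquad K(t)=K(0,t).
\]
The function $k$ is non-increasing. Put $(t_N^-,t_N^+)=(1,\infty)$ in the supercritical case and $(t_N^-,t_N^+)=(\sqrt N,N^2)$ in the critical case. The choice $\lambda=\lambda_N$ ensures that
\begin{equation}\label{K}
K(t)\ge c\ \text{ for }t\ge t_N^-,\qquad K(t)\le C\ \text{ for }t\le t_N^+.
\end{equation}

\begin{lemma}\label{l_cubes}
Let $t\ge1$ and $\xi\in\ell^1_+$.

(a) For $s\le t$, $\|P_s\xi\|_\infty\le Ct^{d/2}(1+s)^{-d/2}\|P_t\xi\|_\infty$.

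(b) For $a>0$ there is $\xi'\le\xi$ in $\ell^1_+$ with $\|P_t\xi'\|_\infty\le a$ and $|\xi-\xi'|\le C\sum_x\phi_a(P_t\xi(x))$.
\end{lemma}

\begin{proof}
Partition $\Z^d$ into cubes $Q$ of side $\lceil\sqrt t\rceil$, and let $\xi_Q$ be the average of $\xi$ over $Q$. By \eqref{hk}, $\|P_s\xi\|_\infty\le Ct^{d/2}(1+s)^{-d/2}\max_Q\xi_Q$ for $s\le t$, and $P_t\xi\ge c\,\xi_Q$ on $Q$. This proves (a). For (b), delete the mass in all cubes with $\xi_Q>c'a$, where $c'$ is a small constant. On a deleted cube, $\xi_Q\le C\phi_a(P_t\xi(x))$ for every $x\in Q$.
\end{proof}

\section{Non-existence and a priori bounds}\label{s_apr}

\subsection{Level sets}
One inequality gives both Theorem~\ref{t_non} and our control of sites with small height.

\begin{lemma}\label{l_level}
Let $n_u(s)=\E_\xi\#\{x:X_s(x)>u\}$. For all $\lambda,t,u>0$,
\[k*n_u(t)\le(1+K(t))|\xi|/\sigma(u).\]
\end{lemma}

\begin{proof}
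Let $\theta>0$ and let $Z$ be as in \eqref{Z}. The process $1-e^{-\theta Z_s}+\theta^\alpha\int_0^se^{-\theta Z_r}dT_r$ is a non-negative local martingale, so
\[
\theta^\alpha\,\E\int_0^te^{-\theta Z_s}dT_s\le\theta P_t\xi(x).
\]
We have $g(X_s(y))\ge g(u)1_{\{X_s(y)>u\}}$, and
\[
e^{-\theta Z_s}\lambda\sum_yp_{t-s}(x-y)^\alpha1_{\{X_s(y)>u\}}\ge\lambda\sum_yp_{t-s}(x-y)^\alpha1_{\{X_s(y)>u\}}-\theta Z_sk(t-s).
\]
Sum over $x$ and use $\E|X_s|\le|\xi|$. This gives
\begin{equation}\label{level}
k*n_u(t)\le|\xi|\big(\theta^{-\beta}g(u)^{-1}+\theta K(t)\big).
\end{equation}
Now take $\theta=1/\sigma(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_non}]
Let $Y$ be a weak solution, let $\mathsf p_t$ be the heat kernel on $\R^d$, and let $\delta>0$. The weak formulation extends in the usual way to the time-dependent Schwartz function $\mathsf p_{t+\delta-s}(x-\cdot)$, $s\le t$. Thus $\langle Y_s,\mathsf p_{t+\delta-s}(x-\cdot)\rangle$ is a non-negative local martingale with clock
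\[dT_s=\int\mathsf p_{t+\delta-s}(x-y)^\alpha Y(s,y)^{\alpha\gamma}dy\,ds.\]
The proof of \eqref{level} now applies with integrals in place of sums. It gives \eqref{level} with $g(u)=u^{\alpha\gamma}$, with $Y_0(1)$ in place of $|\xi|$, and with
\[
k(s)=\|\mathsf p_{s+\delta}\|_\alpha^\alpha=c(s+\delta)^{-d\beta/2},\qquad n_u(s)=\E\,\mathrm{Leb}\{y:Y(s,y)>u\}.
\]
Integrate over $t\in[0,2h]$ and use $K(2h)\le2K(h)$:
\[
K(h)\int_0^hn_u(s)ds\le2h\,Y_0(1)\big(\theta^{-\beta}u^{-\alpha\gamma}+2\theta K(h)\big).
\]
Since $d\beta/2\ge1$, $K(h)\to\infty$ as $\delta\downarrow0$. Divide by $K(h)$, let $\delta\downarrow0$, and then let $\theta\downarrow0$. We obtain $\int_0^hn_u=0$ for all $h,u>0$. Hence $Y_s=0$ for almost every $s$, and $Y_0=0$ by right continuity.
\end{proof}

We return to the lattice. Let $f$ be continuous and non-decreasing with $f(0)=0$. Integrate Lemma~\ref{l_level} against $df(u)$ on $(0,\eta)$, and then over $t\in[0,2h]$. Applying the result after time $s_0$, by the Markov property, we get
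\begin{equation}\label{win0}
\frac1h\int_{s_0}^{s_0+h}\E_\xi\sum_xf(X_s(x)\wedge\eta)\,ds\le\Big(4+\frac2{K(h)}\Big)|\xi|\int_0^\eta\frac{df}\sigma.
\end{equation}
For the rest of this section and in Section~\ref{s_reg}, $\lambda=\lambda_N$. Set
\[
S_\eta(s)=\E_\xi\sum_x\big[X_s(x)\wedge\eta+g(X_s(x)\wedge\eta)\big],\qquad e(\eta)=\int_0^\eta\frac{du+dg(u)}{\sigma(u)}.
\]
By \eqref{hyp}, $e(\eta)\le C\eta^{1-\gamma}+C\sigma(\eta)^\beta$ for $\eta\le1$, so $e(\eta)\to0$ as $\eta\downarrow0$. By Lemma~\ref{l_level}, \eqref{win0} and \eqref{K},
\begin{equation}\label{win}
k*S_1(t)\le C|\xi|\quad(t\le t_N^+),\qquad\frac1h\int_{s_0}^{s_0+h}S_\eta\le Ce(\eta)|\xi|\quad(h\ge t_N^-,\ s_0\ge0).
\end{equation}

\subsection{Large heights}
Let
\[\Phi(s)=\E_\xi\sum_x\phi(X_s(x)),\qquad\Gamma(s)=\E_\xi\sum_xg(X_s(x)).\]
It\^o's formula for \eqref{Z}, together with \eqref{phi} and Fatou's lemma, gives for $0\le\tau\le t$
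\begin{equation}\label{ito}
\E_\xi\sum_x\phi_a(P_\tau X_{t-\tau}(x))\le\sum_x\phi_a(P_t\xi(x))+Ca^{-\beta}\int_\tau^tk(r)\Gamma(t-r)dr.
\end{equation}

\begin{lemma}\label{l_mom}
Let $t\le t_N^+$, and suppose that $\|P_s\xi\|_\infty\le A(1+s)^{-d/2}$ for $s\le t$. Put $G(s)=\big(A(1+s)^{-d/2}\big)^{q-1}$. Then, on $[0,t]$,
\[
k*G\le CG,\qquad\Phi\le C|\xi|(1+G),\qquad\Gamma\le S_1+C|\xi|(1+G).
\]
\end{lemma}

\begin{proof}
Since $q-1<\beta$, we have $G(r)k(s)\le CG(s)k(r)$ for $r\le s$. Splitting the convolution at $s/2$ therefore gives $k*G(s)\le CK(s)G(s)\le CG(s)$.

Since $q>1\vee\alpha\gamma$, for each $\eps>0$ we have $g(u)\le g(u\wedge1)+C_\eps u+\eps\phi(u)$. Let $\zeta_n=\inf\{s:|X_s|>n\}$, and define the bounded function $\Phi_n(s)=\E[\sum_x\phi(X_s(x));\,s<\zeta_n]$. We use \eqref{ito} with $a=1$ and $\tau=0$ for the process stopped at $\zeta_n$. As $\sum_x\phi(P_s\xi(x))\le C|\xi|G(s)$, it yields
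\[
\Phi_n\le C|\xi|G+C\,k*\big(S_1+C_\eps|\xi|+\eps\Phi_n\big).
\]
By \eqref{K} and \eqref{win}, the finite number $\Theta=\sup_{[0,t]}\Phi_n/(|\xi|(1+G))$ satisfies $\Theta\le C'_\eps+C\eps\Theta$. Choose $\eps$ small and let $n\to\infty$. This bounds $\Phi$, and the bound on $\Gamma$ follows.
\end{proof}

We may always take $A=C|\xi|$. Since $d/2\ge1/\beta$ and $q-1<\beta$, it follows that
\begin{equation}\label{avg}
\frac1t\int_0^t(\Phi+\Gamma)\le C|\xi|\big(1+(|\xi|t^{-1/\beta})^{q-1}\big),\qquad t_N^-\le t\le t_N^+.
\end{equation}
For arbitrary $t$ the same proof, with constants depending on $K(t)$, shows that $\int_0^t\Gamma<\infty$. So the local martingales $W$ of Section~\ref{s_calc} are martingales, and
\begin{equation}\label{mean}
\E_\xi X_t=P_t\xi.
\end{equation}

The next lemma concerns initial states of low density. Part (a) says that the mass is carried by sites of height of order one. Part (b) says that the density remains low on intermediate scales.

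\begin{lemma}\label{l_dil}
Let $t_N^-\le t\le t_N^+$ and $\theta:=\|P_t\xi\|_\infty\le1$.

(a) For each $\eps>0$ there is $\ell$, independent of $N$, $t$ and $\xi$, such that for every interval $J\subset[t/2,t]$ of length $|J|\ge t_N^-$,
\[
\int_J\E_\xi\sum_x\big(X_s(x)+g(X_s(x))\big)1_{\{X_s(x)\notin[1/\ell,\ell]\}}ds\le\eps|J||\xi|.
\]

(b) For $a>0$ and $t_N^-\le\tau\le t$,
\[
\E_\xi\sum_x\phi_a(P_\tau X_{t-\tau}(x))\le C|\xi|\big(\theta/a+a^{-\beta}\theta^{q-1}+a^{-\beta}K(\tau,2t)\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l_cubes}(a), Lemma~\ref{l_mom} applies with $A=C\theta t^{d/2}$. Then $G\le C\theta^{q-1}$ on $[t/2,t]$, so $\Phi\le C|\xi|$ there. Part (a) follows from \eqref{win}, because $u+g(u)=o(\phi(u))$ as $u\to\infty$.

For (b) we use \eqref{ito}. Its first term is at most $C|\xi|\theta/a$. In the second term we insert the bound on $\Gamma$. The contribution of $G$ to the integral is at most $C|\xi|\,k*G(t)\le C|\xi|\theta^{q-1}$. For $S_1+C|\xi|$, split $[\tau,t]$ along the blocks $[2^j\tau,2^{j+1}\tau]$. On each block $k$ is constant up to a bounded factor, so by \eqref{win} the block contributes at most $C|\xi|K(2^j\tau,2^{j+1}\tau)$.
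\end{proof}

\section{The effective branching rate}\label{s_reg}

Let $f:[0,\infty)\to\R$ be Lipschitz with $f(0)=0$, and define
\[
H_t(\xi,x)=\E_\xi f(X_t(x)),\qquad H_t(\xi)=\sum_xH_t(\xi,x).
\]
The aim of this section is to show that $H_t(\xi)/|\xi|$ is nearly constant when $t$ is large and $\xi$ has low density.

\subsection{Consequences of monotonicity}
Suppose that $f$ has Lipschitz constant at most $1$. The functions $u\pm f(u)$ are non-decreasing, so monotonicity and \eqref{mean} give
\begin{equation}\label{lip}
|H_t(\xi+\zeta,x)-H_t(\xi,x)|\le P_t\zeta(x),\qquad\xi,\zeta\in\ell^1_+.
\end{equation}
Since $H_t(0,x)=0$, using \eqref{lip} in both orders yields
\begin{equation}\label{add}
|H_t(\xi+\zeta)-H_t(\xi)-H_t(\zeta)|\le2\sum_xP_t\xi(x)\wedge P_t\zeta(x).
\end{equation}
Similarly, if $F$ is $1$-Lipschitz on $\ell^1_+$, then $|\cdot|\pm F$ are non-decreasing, and so $\cP_tF$ is $1$-Lipschitz.

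Next we remove some of the jumps. Let $\ell>1$ and $g_\ell=g1_{[1/\ell,\ell]}$. Note that $g_\ell(u)\le C_\ell u$. Let $(J_s)_{s\ge0}$ be a measurable family of subsets of a fixed compact interval in $(0,\infty)$. Call a jump at time $s$ and site $y$ \emph{marked} if its size lies in $J_s$ and $X_{s-}(y)\in[1/\ell,\ell]$.

Put $X^0=X$ and $R_0=0$. Let $R_j$ be the time of the first marked jump of $X^{j-1}$ after $R_{j-1}$. Define $X^j$ to agree with $X^{j-1}$ before $R_j$, and to continue from time $R_j$ as a fresh copy of $X$ started from $X^{j-1}_{R_j-}$.

\begin{lemma}\label{l_cancel}
Almost surely $R_j\to\infty$, so that $\tX=\lim_jX^j$ is well defined. For each $s$, $\tX_s$ is stochastically dominated by $X_s$. For Lipschitz $F$ on $\ell^1_+$,
\begin{equation}\label{dyn}
\cP_sF(\xi)=\E F(\tX_s)+\lambda\E\int_0^sdu\sum_yg_\ell(\tX_u(y))\int_{J_u}\nu(dr)\big[\cP_{s-u}F(\tX_u+r\delta_y)-\cP_{s-u}F(\tX_u)\big].
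\end{equation}
\end{lemma}

\begin{proof}
Write $r_j\delta_{y_j}$ for the jump removed at $R_j$. By the strong Markov property,
\[
\E F(X^{j-1}_s)-\E F(X^j_s)=\E\big[\cP_{s-R_j}F(X^j_{R_j}+r_j\delta_{y_j})-\cP_{s-R_j}F(X^j_{R_j});\,R_j\le s\big].
\]
For bounded non-decreasing $F$ the right side is non-negative. Hence every $X^j_s$ is dominated by $X_s$. In particular $\E|X^j_s|\le|\xi|$, and the variables $|X^j_s|$ are uniformly integrable.

Marked jumps occur at a rate bounded by a constant times the total mass. So $\E\#\{j:R_j\le s\}<\infty$, which gives the first claim, and the domination passes to $\tX_s$. For Lipschitz $F$, sum the displayed identity over $j$ and use the compensation formula. The sum converges absolutely because $\cP_{s-u}F$ is Lipschitz.
\end{proof}

\subsection{Regeneration}
For $\delta\in(0,1/4)$, let $\cJ_N(\delta)=[1/\delta,\infty)$ in the supercritical case and $\cJ_N(\delta)=[N^{1-\delta},N^{1+\delta}]$ in the critical case. We call $(t,\xi)$ \emph{$\delta$-dilute} if
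\[
t\in\cJ_N(\delta),\qquad\xi\ne0,\qquad\|P_t\xi\|_\infty\le\delta.
\]
Let $I_N(\delta)$ be the smallest closed interval which contains $H_t(\xi)/|\xi|$ for all $\delta$-dilute pairs. Let $\omega(\delta)=\limsup_N|I_N(\delta)|$, which is non-decreasing in $\delta$.

\begin{proposition}\label{p_key}
$\lim_{\delta\downarrow0}\omega(\delta)=0$.
\end{proposition}

\begin{proof}
We may assume that $f$ is $1$-Lipschitz, so that $I_N(\delta)\subset[-1,1]$. We will show that for every sufficiently small $\kappa>0$ and every $\delta'\in(0,1/4)$ there is $\delta>0$ with
\begin{equation}\label{contr}
\omega(\delta)\le(1-c\kappa)\,\omega(\delta')+C\kappa^{5/4}.
\end{equation}
The constants $c,C$ and the smallness condition on $\kappa$ will not depend on $\delta'$. Letting $\delta'\downarrow0$ then gives $\omega(0+)\le C\kappa^{1/4}$, which proves the proposition.

\smallskip{\bf Step 1: choice of scales.} For $\eta\in(0,\delta'/2)$ define
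\[
(\tau_1,\tau_2)=\begin{cases}(1/\eta,\ 2\tau_1)&\text{in the supercritical case},\\ (N^{1-2\eta},\ 2^{\lfloor\eta\log_2N\rfloor}\tau_1)&\text{in the critical case},\end{cases}\qquad\vartheta=K(\tau_1,\tau_2).
\]
For large $N$, $\vartheta\asymp\eta^{d\beta/2-1}$ in the first case and $\vartheta\asymp\eta$ in the second. Fix $\eta$ so small that $\vartheta\le\kappa^2(\delta')^\beta$ for large $N$. If $\delta<\eta/4$ and $N$ is large, then every $t\in\cJ_N(\delta)$ satisfies
\[
t_N^-\le\tau_1,\qquad2\tau_2\le t\le t_N^+,\qquad K(\tau_1,2t)\le C\vartheta,\qquad[\tau_1,\tau_2]\subset\cJ_N(\delta').
\]
Put
\[a=(\vartheta/\kappa)^{1/\beta},\qquad a'=\kappa^{1/(2\beta)}a.\]
Both are bounded below as $N\to\infty$. By Lemma~\ref{l_dil}(b), we can therefore fix $\delta<\eta/4$ so small that, for large $N$, all $\delta$-dilute $(t,\xi)$ and all $\tau\in[\tau_1,\tau_2]$,
\begin{equation}\label{dense}
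\E_\xi\sum_x\phi_{a'}(P_\tau X_{t-\tau}(x))\le C\kappa^{1/2}|\xi|,\qquad\E_\xi\sum_x\phi_{\delta'}(P_{\tau_1}X_{t-\tau_1}(x))\le C\kappa^2|\xi|.
\end{equation}

For $\tau\in[\tau_1,\tau_2]$ let $J(\tau)=[a\tau^{d/2},2a\tau^{d/2}]$, and define
\[
w(\tau)=\lambda\int_{J(\tau)}r\,\nu(dr)=c\lambda a^{-\beta}\tau^{-d\beta/2},\qquad v(\tau)=\frac\lambda{w(\tau)}\int_{J(\tau)}H_\tau(r\delta_0)\,\nu(dr).
\]
Below, integrals in $\tau$ are over $[\tau_1,\tau_2]$. We have $\int w\asymp a^{-\beta}\vartheta=\kappa$. For $r\in J(\tau)$ and small $\kappa$,
\[\|P_\tau(r\delta_0)\|_\infty\le Ca\le C\kappa^{1/\beta}\delta'\le\delta'.\]
So $(\tau,r\delta_0)$ is $\delta'$-dilute, and $v(\tau)\in I_N(\delta')$. The functions $w$ and $v$ do not depend on $(t,\xi)$.

\smallskip{\bf Step 2: the rate of large jumps.} Let $(t,\xi)$ be $\delta$-dilute. For a constant $\ell$, choose a Lipschitz function $f_0$ with
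\[u1_{[2/\ell,\ell/2]}(u)\le f_0(u)\le u1_{[1/\ell,\ell]}(u),\]
and put $\psi(\tau)=|\xi|^{-1}\E_\xi\sum_xf_0(X_{t-\tau}(x))\le1$. The function $w$ varies by a bounded factor on each block $[2^j\tau_1,2^{j+1}\tau_1]$. By Lemma~\ref{l_dil}(a) and \eqref{mean}, we can fix $\ell$, depending only on $d$, $\alpha$ and $\sigma$, such that
\begin{equation}\label{psi}
\int w(1-\psi)\le\frac14\int w.
\end{equation}
We then have $cf_0(u)\le g_\ell(u)\le Cu$.

Let $\tX$ be the process of Lemma~\ref{l_cancel} with $J_{t-\tau}=J(\tau)$ for $\tau\in[\tau_1,\tau_2]$, and $J_s=\emptyset$ at all other times. Define
\[
\rho(\tau)=|\xi|^{-1}\E\sum_yg_\ell(\tX_{t-\tau}(y))\le C,\qquad\pi=\int w\rho\le C\kappa.
\]
We apply \eqref{dyn} first to $F(\zeta)=|\zeta|$ and then to $F(\zeta)=\sum_xf_0(\zeta(x))$. This gives
\begin{equation}\label{rho}
\E|\tX_{t-\tau_1}|=(1-\pi)|\xi|,\qquad\rho(\tau)\ge c\big(\psi(\tau)-C\kappa\big).
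\end{equation}
By stochastic domination, \eqref{dense} also holds for $\tX$.

\smallskip{\bf Step 3: decomposition of $H_t(\xi)$.} Apply \eqref{dyn} with $F=H_{\tau_1}$ and $s=t-\tau_1$:
\begin{equation}\label{dec}
H_t(\xi)=\E H_{\tau_1}(\tX_{t-\tau_1})+\lambda\E\int d\tau\sum_yg_\ell(\tX_{t-\tau}(y))\int_{J(\tau)}\nu(dr)\big[H_\tau(\tX_{t-\tau}+r\delta_y)-H_\tau(\tX_{t-\tau})\big].
\end{equation}
Consider the first term. By Lemma~\ref{l_cubes}(b) and \eqref{dense}, we can make $(\tau_1,\tX_{t-\tau_1})$ $\delta'$-dilute, or the configuration zero, by deleting mass of expectation at most $C\kappa^2|\xi|$. By \eqref{lip} and \eqref{rho}, the first term is therefore within $C\kappa^2|\xi|$ of $(1-\pi)z|\xi|$ for some $z\in I_N(\delta')$.

In the second term we replace the bracket by $H_\tau(r\delta_y)=H_\tau(r\delta_0)$. The term then becomes $|\xi|\int w\rho v$. To bound the error, write $\zeta=\tX_{t-\tau}$, and use \eqref{add} with the inequality $A\wedge B\le\sqrt{a'B}+B1_{\{A>a'\}}$. By \eqref{hk}, $\sum_xp_\tau(x)^{1/2}\le C\tau^{d/4}$. So for $r\in J(\tau)$,
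\[
|H_\tau(\zeta+r\delta_y)-H_\tau(\zeta)-H_\tau(r\delta_0)|\le Cr\sqrt{a'/a}+2r\sum_xp_\tau(x-y)1_{\{P_\tau\zeta(x)>a'\}}.
\]
Multiply by $g_\ell(\zeta(y))\le C\zeta(y)$ and sum over $y$. By \eqref{phi}, the result is at most
\[
Cr\Big(\kappa^{1/(4\beta)}|\zeta|+\sum_x\phi_{a'}(P_\tau\zeta(x))\Big).
\]
By \eqref{dense}, and since $\beta<1$, this has expectation at most $Cr\kappa^{1/4}|\xi|$. The total error is thus at most $C\kappa^{1/4}|\xi|\int w\le C\kappa^{5/4}|\xi|$. We have shown that
\begin{equation}\label{mix}
\Big|\frac{H_t(\xi)}{|\xi|}-\Big((1-\pi)z+\int w\rho v\Big)\Big|\le C\kappa^{5/4}.
\end{equation}

\smallskip{\bf Step 4: comparison of two pairs.} Let $(t',\xi')$ be another $\delta$-dilute pair, with corresponding functions $\psi'$ and $\rho'$. Since $\psi\wedge\psi'\ge\psi+\psi'-1$, \eqref{psi} and \eqref{rho} give, for small $\kappa$,
\[
\int w\,(\rho\wedge\rho')\ge c\Big(\frac12-C\kappa\Big)\int w\ge c\kappa.
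\]
For each pair, the inner expression in \eqref{mix} is an average of points of $I_N(\delta')$. The two averages share the part $\int w(\rho\wedge\rho')v$, whose weight is at least $c\kappa$. Hence they differ by at most $(1-c\kappa)|I_N(\delta')|$. This proves \eqref{contr}.
\end{proof}

\subsection{The replacement estimate}
Define
\begin{equation}\label{bN}
b_N(f)=H_N(\delta_0),\qquad b_N=\frac1N\int_N^{2N}\E_{\delta_0}\sum_xg(X_t(x))\,dt.
\end{equation}
By Lemma~\ref{l_dil}(a) and \eqref{mean}, $b_N\asymp1$ for large $N$. For each $\delta$, the pairs $(t,\delta_0)$ with $t\in[N,2N]$ are $\delta$-dilute when $N$ is large. In the supercritical case the process does not depend on $N$, so Proposition~\ref{p_key} shows that $b_N(f)$ converges.

Choose Lipschitz functions $0\le f_j\le g$ with $g(u)-f_j(u)\le u/j$ on $[1/j,j]$. Then
\[g(u)-f_j(u)\le g(u\wedge j^{-1})+o(1)(u+\phi(u))\quad\text{as }j\to\infty,\]
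uniformly in $u$. By \eqref{win} and \eqref{avg}, there are $\eps_j\to0$ such that
\begin{equation}\label{fj}
\frac1t\int_0^t\E_\xi\sum_x(g-f_j)(X_s(x))\,ds\le\eps_j|\xi|\big(1+(|\xi|t^{-1/\beta})^{q-1}\big),\qquad t_N^-\le t\le t_N^+.
\end{equation}
Together with Proposition~\ref{p_key}, this gives
\begin{equation}\label{bfj}
\limsup_N|b_N-b_N(f_j)|\le C\eps_j.
\end{equation}
In particular, $b_N$ converges in the supercritical case. We define $M_N$ as in Theorem~\ref{t_inv}. In both cases $M_N\le CN^{1/\beta}$ and $M_NN^{-d/2}\to0$.

\begin{lemma}\label{l_repl}
Fix a Lipschitz $f$ with $f(0)=0$, and fix $h,R,A>0$. Put $\hat f(u)=f(u)-b_N(f)u$. As $N\to\infty$, uniformly over $|\xi|\le RM_N$ and over $\psi:\Z^d\to[0,A]$ with Lipschitz constant at most $A/\sqrt N$,
\[
\Big|\E_\xi\sum_x\hat f(X_{hN}(x))\psi(x)\Big|\le\big(o(1)+CA\,\mathrm{Lip}(f)\sqrt h\,\big)|\xi|.
\]
\end{lemma}

\begin{proof}
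Let $t=hN$, and let $\hat H$ be defined as $H$ but with $\hat f$ in place of $f$. Note that $\mathrm{Lip}(\hat f)\le2\,\mathrm{Lip}(f)$. Since $\|P_t\xi\|_\infty\le CRM_Nt^{-d/2}\to0$, Proposition~\ref{p_key} gives $|\hat H_t(\xi1_D)|\le o(1)|\xi|$ uniformly in $D\subset\Z^d$. By \eqref{lip},
\begin{align*}
\Big|\sum_{x\in D}\hat H_t(\xi,x)-\hat H_t(\xi1_D)\Big|&\le\sum_{x\in D}|\hat H_t(\xi,x)-\hat H_t(\xi1_D,x)|+\sum_{x\notin D}|\hat H_t(\xi1_D,x)|\\
&\le2\,\mathrm{Lip}(f)\sum_{x,y}\xi(y)p_t(x-y)|1_D(x)-1_D(y)|.
\end{align*}
Take $D=\{\psi>u\}$ and integrate over $u\in[0,A]$. The claim follows because $\sum_xp_t(x)|x|\le C\sqrt t$.
\end{proof}

\section{Proofs of the limit theorems}\label{s_conv}

We first compare Laplace functionals. For Theorems~\ref{t_cont}(c) and~\ref{t_surv} it is important that the error is proportional to the initial mass. Write $|\cX^N_s|$ for the total mass of $\cX^N_s$.

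\begin{proposition}\label{p_lap}
Let $t,R>0$ and let $\varphi\ge0$ be bounded and Lipschitz on $\R^d$. As $N\to\infty$, uniformly over initial states with $m:=|\cX^N_0|\le R$,
\[
\big|\E e^{-\langle\cX^N_t,\varphi\rangle}-e^{-\langle\cX^N_0,V_t\varphi\rangle}\big|\le o(1)\,m.
\]
\end{proposition}

\begin{proof}
In this proof constants may also depend on $t$, $R$ and $\varphi$. Let $u$ solve $\partial_su=N\Delta u-u^\alpha$ on $\Z^d$ with $u_0=\varphi(\cdot/\sqrt N)$. By the comparison principle, $0\le u\le\|\varphi\|_\infty$, and $u_s$ has Lipschitz constant at most $C/\sqrt N$. The central limit theorem and Gronwall's lemma, applied to the mild equations, give $\sup_x|u_t(x)-V_t\varphi(x/\sqrt N)|\to0$.

Let $U_s=M_N^{-1}\langle X_{Ns},u_{t-s}\rangle$. It suffices to show that $|\E e^{-U_t}-e^{-U_0}|\le o(1)m$. The process $U$ has drift $M_N^{-1}\langle X_{Ns},u_{t-s}^\alpha\rangle ds$. Since $\lambda_NNM_N^{-\beta}=1/b_N$, its martingale part has clock
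\[
dT_s=\frac1{b_NM_N}\sum_xu_{t-s}(x)^\alpha g(X_{Ns}(x))\,ds,
\]
and $\E T_t\le Cm$ by \eqref{avg}. It\^o's formula gives
\begin{equation}\label{err}
\E e^{-U_t}-e^{-U_0}=\frac1{b_NM_N}\E\int_0^te^{-U_s}\sum_x\big(g(X_{Ns}(x))-b_NX_{Ns}(x)\big)u_{t-s}(x)^\alpha\,ds.
\end{equation}
We estimate the right side in four steps, using parameters $h\in(0,t)$, $\eps\in(0,1)$ and $R'>1$.

(i) Replace $g(u)-b_Nu$ by $\hat f_j(u)=f_j(u)-b_N(f_j)u$. By \eqref{fj} and \eqref{bfj}, the error is at most $C\eps_jm$ for large $N$.

(ii) Since $|\hat f_j(u)|\le C_ju$, the interval $s\in[0,h]$ contributes at most $C_jhm$.

(iii) For $s>h$, replace $e^{-U_s}$ by $e^{-U_{s-h}}1_{\{|\cX^N_{s-h}|\le R'\}}$. The total mass is a martingale whose clock has mean at most $Cm$. So $\E\phi(|\cX^N_s|)\le Cm$ by \eqref{phi}, and
\[\E\big[|\cX^N_s|;|\cX^N_s|>R'\big]\le C(R')^{1-q}m.\]
Using the martingale property once more, we see that the error of the replacement is at most
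\[
C_j\Big(\eps m+(R')^{1-q}m+R'\int_h^t\bP(|U_s-U_{s-h}|>\eps)\,ds\Big).
\]
By Markov's inequality for the drift and \eqref{max} for the martingale part, the last integral is at most $C\eps^{-\alpha}hm$.

(iv) In what remains, condition on the past at time $N(s-h)$ and apply Lemma~\ref{l_repl} with $\psi=u_{t-s}^\alpha$. This bounds the remaining term by $(o(1)+C_j\sqrt h)m$.

Now let $N\to\infty$, $h\to0$, $\eps\to0$, $R'\to\infty$ and $j\to\infty$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_inv}]
The assertions about $b_N$ were proved in Section~\ref{s_reg}. The map $V_t$ preserves the class of bounded non-negative Lipschitz functions, and $\bP(\sup_s|\cX^N_s|>R)\le|\cX^N_0|/R$. So Proposition~\ref{p_lap} and the Markov property give, by induction on the number of times, convergence of the joint Laplace functionals at finitely many times.

It remains to prove tightness. Compact containment follows from the bound on the total mass and \eqref{tail}. Let $\varphi\ge0$ belong to $C_b^2(\R^d)$. The drift of $\langle\cX^N_s,\varphi\rangle$ is bounded by $C_\varphi|\cX^N_s|$. Suppose that the mass is at most $R$ at a stopping time. By the strong Markov property and \eqref{avg}, for large $N$ the expected increase of the clock over the next $h$ units of time is at most
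\[C_{\varphi,R}\big(h+h^{1-(q-1)/\beta}\big).\]
This tends to $0$ with $h$. By \eqref{max}, Aldous's criterion \cite{Ald} holds for $\langle\cX^N,\varphi\rangle$. Jakubowski's criterion \cite{Jak} then gives tightness of $\cX^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_cont}]
The jumps of $Y^N(x)$ have intensity $\chi_N^\alpha N^{d\beta/2}Y^N(x)^{\alpha\gamma}\,dt\,\nu(dr)$. Hence $Y^N_t=y_NX_{Nt}$ in law, where $X$ solves \eqref{lat} with $\lambda=\lambda_N$ and $y_N^{\alpha(1-\gamma)}=\chi_N^\alpha\Lambda_N$. It follows that $\cY^N=A_N\cX^N$, where $A_N=y_NN^{-d/2}M_N$. We compute
\[A_N^\beta=b_Ny_N^\beta/\Lambda_N=B_N.\]
Put $m=|\cX^N_0|=\cY^N_0(1)/A_N$.

(a) Multiplying the superprocess by $A$ multiplies its branching constant by $A^\beta$. So this case follows from Theorem~\ref{t_inv}.

(b) Let $\varphi\ge0$ be bounded and Lipschitz. Test $\cY^N$ against the backward lattice heat flow of $\varphi$. This gives a martingale whose clock, by \eqref{avg}, has mean at most
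\[C_{t,\varphi}A_N^\alpha(m+m^q)=O(A_N^\beta+A_N^{\alpha-q})\to0.\]
The claim follows from \eqref{max} and the central limit theorem.

(c) For a constant $\theta>0$ we have
\begin{equation}\label{Vth}
V_t\theta=(\theta^{-\beta}+\beta t)^{-1/\beta}\le(\beta t)^{-1/\beta}.
\end{equation}
Here $m\to0$, so Proposition~\ref{p_lap} gives, for $\eta>0$,
\[
\bP(\cY^N_t(1)>\eta)\le\frac{\E\big(1-e^{-\theta|\cX^N_t|}\big)}{1-e^{-\theta\eta/A_N}}\le\frac{m\big((\beta t)^{-1/\beta}+o(1)\big)}{1-e^{-\theta\eta/A_N}}\longrightarrow\frac{\mu(1)(\beta t)^{-1/\beta}}{\theta\eta}.
\]
Let $\theta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_surv}]
The process with coupling $\lambda_N$ is $\lambda_N^{1/(\alpha(1-\gamma))}$ times the process with $\lambda=1$. So Proposition~\ref{p_lap} applies to the latter with $\mathsf M_N$ in place of $M_N$. Let
\[Q(t)=\sup_{\xi\ne0}\bP_\xi(X_t\ne0)/|\xi|.\]
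By the Markov property, $Q$ is non-increasing and
\begin{equation}\label{Q}
\bP_\xi(X_{s+t}\ne0)\le\E_\xi\big[1\wedge Q(t)|X_s|\big].
\end{equation}

{\bf Step 1: $Q(t_0)<\infty$ for some $t_0$.} The function $s\mapsto\E_\xi[|X_s|\wedge\eta]$ is non-increasing, and $|X_s|\wedge\eta\le\sum_x(X_s(x)\wedge\eta)$. Also $K(s)\asymp s$ for $s\le1$. So \eqref{win0} gives
\[\E_\xi[|X_s|\wedge\eta]\le C_0|\xi|\eta^{1-\gamma}/s,\qquad s\le1.\]
Let $s_j=2C_02^{-(j+1)(1-\gamma)}$, and take $j_0$ such that $s_{j_0}\le1$. For $j\ge j_0$,
\[\E_\xi\big[1\wedge2^{j+1}|X_{s_j}|\big]\le1\wedge2^j|\xi|.\]
With $t_0=\sum_{j\ge j_0}s_j$, iteration gives $\E_\xi[1\wedge2^j|X_{t_0}|]\le2^{j_0}|\xi|$ for all $j$. Hence $Q(t_0)\le2^{j_0}$.

{\bf Step 2: $Q(t)\mathsf M_t$ is bounded for large $t$.} There is $C_1$ such that, for each $\theta$ and all $t\ge t(\theta)$,
\[
\E_\xi\big[1\wedge\theta|X_t|/\mathsf M_t\big]\le C_1|\xi|/\mathsf M_t\quad\text{for all }\xi.
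\]
For $|\xi|\le\mathsf M_t$ this follows from Proposition~\ref{p_lap} and \eqref{Vth}, and otherwise it is trivial. For large $t$ we have $\mathsf M_s\le C_2\mathsf M_t$ when $s\in[t,2t]$. Taking $\theta=2C_1C_2$ and using \eqref{Q}, we obtain
\[
Q(2t)\mathsf M_{2t}\le\max\big(C_1C_2,\tfrac12Q(t)\mathsf M_t\big)
\]
for large $t$. Together with Step 1 and the monotonicity of $Q$, this proves the claim.

{\bf Step 3: the asymptotics.} Fix $\xi\ne0$. By Proposition~\ref{p_lap}, for $s>0$,
\begin{equation}\label{can}
\frac{\mathsf M_t}{|\xi|}\,\E_\xi\Big[1-\exp\Big(-\mathsf M_t^{-1}\sum_xX_{st}(x)\varphi(x/\sqrt t)\Big)\Big]\longrightarrow V_s\varphi(0).
\end{equation}
Take $s=1$ and $\varphi=\theta$, and let $\theta\to\infty$. This gives $\liminf_t\mathsf M_t\bP_\xi(X_t\ne0)/|\xi|\ge\beta^{-1/\beta}$.

For the upper bound let $\eps\in(0,1)$. By \eqref{Q} and Step 2,
\[\bP_\xi(X_t\ne0)\le\E_\xi\big[1\wedge C_\eps|X_{(1-\eps)t}|/\mathsf M_t\big].\]
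If $\theta$ is large, then $1\wedge C_\eps z\le(1+\eps)(1-e^{-\theta z})$ for all $z\ge0$. So by \eqref{can} and \eqref{Vth}, the corresponding $\limsup$ is at most $(1+\eps)(\beta(1-\eps))^{-1/\beta}$. This proves the first assertion. The second follows from the first and \eqref{can} with $s=1$.
\end{proof}

\appendix
\section{Construction of monotone families}

\begin{proposition}
For every $\lambda>0$, \eqref{lat} has a monotone family. If $\sigma$ is locally H\"older continuous of order $1-1/\alpha$, then pathwise uniqueness holds.
\end{proposition}

\begin{proof}
{\bf Comparison.} We use the Yamada--Watanabe argument in the form given for stable noise by Li and Mytnik \cite{LM}. Extend $\sigma$ by zero to $(-\infty,0)$, and suppose that it is non-decreasing with $|\sigma(u)-\sigma(v)|^\alpha\le C_R|u-v|^\beta$ on $[-R,R]$. Let $X$ and $X'$ be $\ell^1$-valued solutions with the same noise. Put $D=X-X'$, and let $\zeta$ be the first time at which $|X|\vee|X'|$ exceeds $R$.

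Choose convex $C^2$ functions $\psi_j$ which vanish on $(-\infty,0]$ and satisfy $\psi_j'\uparrow1_{(0,\infty)}$ and $\psi_j''(z)\le2/(jz)$. For $z>0$,
\[\cI\psi_j(z)=C\int_0^\infty\psi_j''(z+r)r^{-\beta}dr\le Cz^{-\beta}/j.\]
Since $\sigma$ is non-decreasing, the jumps of $D(x)$ have the sign of $D(x)$. Hence the It\^o correction for $\psi_j(D(x))$ vanishes where $D(x)\le0$. Elsewhere it equals $\lambda|\sigma(X(x))-\sigma(X'(x))|^\alpha\cI\psi_j(D(x))$, which is at most $C\lambda C_R/j$ before $\zeta$. Let $j\to\infty$ and use $1_{\{D>0\}}\Delta D\le\Delta D^+$:
\[
\E D^+_{t\wedge\zeta}(x)\le D_0^+(x)+\E\int_0^{t\wedge\zeta}\Delta D^+_s(x)\,ds.
\]
Summing over $x$ and letting $R\to\infty$ gives $\E|D_t^+|\le|D_0^+|$. This implies pathwise uniqueness, preservation of order and of non-negativity, and
\begin{equation}\label{l1}
\E|X_t-X'_t|\le|X_0-X_0'|.
\end{equation}

{\bf Lipschitz coefficients.} Let $\sigma_n(u)=\inf_v(\sigma(v)+n|u-v|)$. These functions are Lipschitz and non-decreasing, vanish at $0$, and increase to $\sigma$ locally uniformly. The bound \eqref{max} holds for integrals $W=\int H\,dL(x)$, with $T=\int|H|^\alpha ds$. Stopping when $T$ reaches $\eta^\alpha$ gives
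\[\bP\Big(\sup_{s\le t}|W_s|>\eta\Big)\le C\eta^{-\alpha}\E(T_t\wedge\eta^\alpha)+\bP(T_t>\eta^\alpha).\]
Integrating over $\eta$ yields $\E\sup_{s\le t}|W_s|\le C\E T_t^{1/\alpha}\le Ct^{1/\alpha}\E\sup_{s\le t}|H_s|$. So for the coefficient $\sigma_n$ and small $t$, the Picard map is a contraction in the norm $\sum_x\E\sup_{s\le t}|X_s(x)|$. We obtain unique global strong solutions. They form a translation covariant Markov family $(\bP^n_\xi)$ which preserves order and satisfies \eqref{l1}.

{\bf Passage to the limit.} For each $\xi$, the laws $\bP^n_\xi$ are tight in $\D([0,\infty),\ell^1_+)$. Indeed, the total mass is a supermartingale, the spatial tails are controlled by \eqref{tail}, and each finite set of coordinates satisfies Aldous's criterion by \eqref{max}. The latter also shows that limit points have no fixed times of discontinuity.

Choose a subsequence along which $\bP^n_\xi$ converges for all $\xi$ in a countable dense set. By \eqref{l1} it then converges for every $\xi$, say to $\bP_\xi$. The limits solve \eqref{lat}, by the stability of stochastic integrals \cite{KP}. For bounded Lipschitz $F$, the functions $\cP^n_tF$ are uniformly Lipschitz by \eqref{l1}, so they converge to $\cP_tF$ uniformly on compact sets. The Markov property therefore passes to the limit. Since $\cP_t$ preserves bounded Lipschitz functions and the paths are right continuous, the strong Markov property holds. Finally, translation covariance and the existence of ordered couplings are preserved under weak limits.
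\end{proof}

\end{document}
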